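\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\varepsilon}
\newcommand{\Gvf}{\varphi}
\newcommand{\Gk}{\kappa}
\newcommand{\Gl}{\lambda}
\newcommand{\Gs}{\sigma}
\newcommand{\GG}{\Gamma}
\newcommand{\GS}{\Sigma}
\newcommand{\GO}{\Omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\def\ol{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

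\numberwithin{equation}{section}

\begin{document}

\title{Spectral structure of the Neumann--Poincar\'e operator on degenerating domains: a geometric characterization and a zero--one law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sequences of domains with connected boundaries of bounded total curvature, in any dimension, have Neumann--Poincar\'e spectra that fill the interval $[-1/2,1/2]$. This happens if and only if the Ahlfors constants of the boundaries tend to $\infty$. In dimensions three and higher there is a zero--one law: a limit of the spectra either is the whole interval or has no accumulation point other than $0$. In three dimensions the sharp threshold for filling is Willmore energy $8\pi$. Filling persists if the total curvature grows more slowly than the logarithm of the Ahlfors constant, and this rate is optimal in every dimension.
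\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35P05 (primary), 31B10, 49Q15 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, spectrum, thin domain, total curvature, Willmore energy}

\section{Introduction and statements of results}

Let $\GO\subset\Rbb^d$, $d\ge2$, be a bounded open set with Lipschitz boundary $\GG$ and outward unit normal $\nu$, and put $m=d-1$. The Neumann--Poincar\'e (NP) operator of $\GG$ is
\beq
\Kcal_\GG[\Gvf](x)=\mbox{p.v.}\,\frac1{|S^{m}|}\int_\GG\frac{\la y-x,\nu_y\ra}{|x-y|^d}\Gvf(y)\,dS(y),\quad x\in\GG .
\eeq
It is self-adjoint for a suitable inner product on $H^{1/2}(\GG)$, and its spectrum $\Gs(\Kcal_\GG)$ on that space lies in $[-1/2,1/2]$ \cite{KPS,PP1}. If $\GG$ is connected, then $1/2$ is a simple eigenvalue, and the largest modulus $\rho(\GG)$ of the remaining spectrum is less than $1/2$.

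Ando, Kang and Miyanishi \cite{AKM} proved that
\beq\label{main}
\ol{\cup_{j=1}^\infty\Gs(\Kcal_{\GG_j})}=[-1/2,1/2]
\eeq
when the $\GG_j$ bound rectangle-shaped domains or ellipses of unbounded aspect ratio. They asked for a geometric characterization of the families with this property. It has since been proved for oblate ellipsoids and flat domains in $\Rbb^3$, whereas long prolate spheroids fill only $[0,1/2]$ \cite{AKLM}. Limit spectra have also been studied for close-to-touching inclusions \cite{BT}, bowties \cite{BDTZ}, thin doubly connected domains \cite{CLS} and degenerating tori \cite{Choi}. Recently Jung \cite{Jung} showed that the spectrum of a blow-up limit at a boundary point is part of the essential spectrum, and deduced that a planar $C^1$ cusp produces the whole interval. In these works the way in which the domains degenerate is prescribed. Here we answer the question of \cite{AKM} in every dimension, assuming only a scale invariant bound on the curvature.

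We call $\GO$ {\it admissible} if $\GG$ is of class $C^2$, or if $d=2$ and $\GG$ is piecewise $C^2$. Let $A$ be the second fundamental form of $\GG$. The {\it curvature measure} and the {\it total curvature} are
\beq
\Gk_\GG=|A|^m\,dS,\qquad T(\GG)=\Gk_\GG(\Rbb^d).
\eeq
If $d=2$, each corner adds to $\Gk_\GG$ an atom equal to the absolute value of its turning angle. For connected $\GG$ we measure thinness by the {\it Ahlfors constant}
\beq
a(\GG)=\sup_{x\ne y\in\GG}\ \inf\Big\{\frac{\diam\gamma}{|x-y|}\,:\,\gamma\mbox{ is a path in $\GG$ from $x$ to $y$}\Big\}.
\eeq
It is large when some part of $\GO$, or of its exterior, is pinched between two pieces of $\GG$. Like the spectrum, $T$ and $a$ are invariant under similarities. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\GO_j\subset\Rbb^d$, $d\ge2$, be admissible, with connected boundaries $\GG_j$ such that $\sup_jT(\GG_j)<\infty$. Then \eqref{main} holds if and only if $\sup_j a(\GG_j)=\infty$. Moreover, the following are equivalent:
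\begin{itemize}
\item[\rm(i)] $\Gs(\Kcal_{\GG_j})\to[-1/2,1/2]$ in the Hausdorff metric;
\item[\rm(ii)] $\rho(\GG_j)\to1/2$;
\item[\rm(iii)] $a(\GG_j)\to\infty$.
\end{itemize}
\end{theorem}

When (i) holds we say that the spectra {\it fill the interval}. Thus a single nontrivial eigenvalue approaching $1/2$ or $-1/2$ forces filling. In the plane the theorem applies, for instance, to all polygons with a bounded number of sides.

Planar corners produce intervals shorter than $[-1/2,1/2]$ \cite{PP2}. In higher dimensions there is no such intermediate behavior.

\begin{theorem}\label{thm:01}
In Theorem \ref{thm:main}, let $d\ge3$ and suppose that $\Gs(\Kcal_{\GG_j})$ converges to a compact set in the Hausdorff metric. Then this set either is $[-1/2,1/2]$ or has no accumulation point other than $0$.
\end{theorem}

For $d=3$ we can say how much curvature is needed for filling. Let $H$ be the mean of the principal curvatures and $W(\GG)=\int_\GG H^2dS$ the Willmore energy, which is $4\pi$ for a round sphere. The threshold turns out to be the constant in the embeddedness criterion of Li and Yau \cite{LY}.

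\begin{theorem}\label{thm:8pi}
For every $\Gd>0$ there is $c>0$ such that $\rho(\GG)\le1/2-c$ for all connected closed $C^2$ surfaces $\GG\subset\Rbb^3$ with $W(\GG)\le8\pi-\Gd$. On the other hand, there is a sequence of smoothly embedded spheres with $W<8\pi$ whose spectra fill the interval.
\end{theorem}

The filling part of these theorems comes from a local criterion, in which neither connectedness nor a bound on $T$ is required. We call an annulus $Z=\{r<|y-x|<R\}$ a {\it neck} of $\GG$ if at least two components of $\GG\cap B(x,R)$ meet $\ol{B(x,r)}$ and have a limit point on $\p B(x,R)$. Put
\beq
\Ncal(\GG)=\sup_{Z\ {\rm neck}}\frac{\log(R/r)}{1+\Gk_\GG(Z)} .
\eeq

\begin{theorem}\label{thm:neck}
Let $\GO_j\subset\Rbb^d$, $d\ge2$, be admissible. If $\Ncal(\GG_j)\to\infty$, then the spectra fill the interval. In particular, they do so if the $\GG_j$ are connected, $a(\GG_j)\to\infty$, and
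\beq\label{log}
T(\GG_j)=o(\log a(\GG_j)).
\eeq
\end{theorem}

The proof uses smoothness only inside the necks. So it recovers \eqref{main} for the families of \cite{AKM} and for the oblate and flat families of \cite{AKLM}. The last theorem shows that thinness alone does not imply \eqref{main}, even for analytic Jordan curves, and that \eqref{log} is optimal.

\begin{theorem}\label{thm:sharp}
For every $d\ge2$ and $\eta>0$ there are smooth connected boundaries $\GG_j\subset\Rbb^d$ with $a(\GG_j)\to\infty$ and $T(\GG_j)\le\eta\log a(\GG_j)$ for which \eqref{main} fails.
\end{theorem}

Let us describe the mechanism. If two pieces of $\GG_j$ come close where there is little curvature, then at a suitable point and scale the domains converge to a stack of parallel slabs or, in the plane, to a union of sectors. These sets have spectrum $[-1/2,1/2]$. If $d\ge3$ and this never happens, then $\GG_j$ is nearly flat at all but boundedly many places and scales. An approximate reflection across $\GG_j$ then makes the interior and exterior energies nearly equal on a subspace of bounded codimension.

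In section \ref{sec2} we compute the spectra of the model sets, and in section \ref{sec3} we study limits of boundaries with small curvature. Theorem \ref{thm:neck} is proved in section \ref{sec4}, Theorems \ref{thm:main}--\ref{thm:8pi} in section \ref{sec5}, and Theorem \ref{thm:sharp} in section \ref{sec6}. A short discussion closes the paper.

\section{Variational operator and spectra of model sets}\label{sec2}

Let $\Hcal$ be the completion of $C_c^\infty(\Rbb^d)$ in the norm $\|\nabla u\|_{L^2}$. If $d\ge3$, then $\Hcal\subset L^{2d/(d-2)}$. If $d=2$, its elements are defined modulo constants. For a measurable set $E\subset\Rbb^d$, define a self-adjoint operator $P_E$ on $\Hcal$ by
\beq\label{PE}
\la P_Eu,v\ra_\Hcal=\int_{\Rbb^d}\Big(\frac12-\chi_E\Big)\nabla u\cdot\nabla\bar v\,dx .
\eeq
Its spectrum lies in $[-1/2,1/2]$ and is unchanged if $E$ is replaced by a similar set.

We recall Poincar\'e's variational description of the NP spectrum \cite{KPS,PP1,BDT}. Write $\GO^e=\Rbb^d\setminus\ol\GO$ and $\Ecal_G(u)=\int_G|\nabla u|^2$. First,
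\beq\label{PK}
\Gs(P_\GO)=\Gs(\Kcal_\GG)\cup\{\pm1/2\}.
\eeq
Next, let $\GG$ be connected, and let $\Hcal_\GG\subset\Hcal$ consist of the single layer potentials of densities in $H^{-1/2}(\GG)$ of mean zero. This space is invariant under $P_\GO$. The restriction has the same spectrum and multiplicities as $\Kcal_\GG$, apart from the eigenvalue $1/2$, and its Rayleigh quotient is
\beq\label{Ray}
\frac12\,\frac{\Ecal_{\GO^e}(u)-\Ecal_\GO(u)}{\Ecal_{\GO^e}(u)+\Ecal_\GO(u)},\quad u\in\Hcal_\GG .
\eeq
Functions $u\in\Hcal_\GG$ are harmonic off $\GG$, and $\nabla u=O(|x|^{-d})$ at infinity. Hence, for $G=\GO$ or $\GO^e$, Green's formula gives Dirichlet's principle in the form
\beq\label{Dir}
\Ecal_G(u)\le\Ecal_G(v)\quad\mbox{if $v\in H^1(G)$ has bounded support and $v-u$ is constant on $\GG$.}
\eeq

The following semicontinuity is standard. Related uses for the NP operator can be found in \cite{BDT,BDTZ,Jung}.

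\begin{lemma}\label{lem:lsc}
If $\chi_{E_j}\to\chi_E$ in $L^1_{\rm loc}(\Rbb^d)$, then $\dist(\Gl,\Gs(P_{E_j}))\to0$ for every $\Gl\in\Gs(P_E)$.
\end{lemma}

\proof
For each unit vector $u$ we have $\|(P_{E_j}-P_E)u\|\le\|(\chi_{E_j}-\chi_E)\nabla u\|_{L^2}\to0$. Thus $\limsup_j\dist(\Gl,\Gs(P_{E_j}))\le\|(P_E-\Gl)u\|$, which can be made arbitrarily small. \qed

\medskip
There are two kinds of model sets. A {\it laminate} is a set congruent to $\Rbb^m\times F$, where $\p F\subset\Rbb$ is uniformly separated, has at least two points, and $\chi_F$ jumps at each of them. A {\it fan} is a finite union of at least two planar sectors with vertex $0$ whose closures meet only at $0$. The strip was treated in \cite{AKM,Jung}, and the bowtie in \cite{BDTZ}.

\begin{lemma}\label{lem:model}
If $E$ is a laminate or a fan, then $\Gs(P_E)=[-1/2,1/2]$.
\end{lemma}

\proof
If $d=2$, then $C_c^\infty(\Rbb^2\setminus\{0\})$ is dense in $\Hcal$ and \eqref{PE} is conformally invariant, so we may apply the logarithm to a fan. In both cases, then, $E=\Rbb^m\times F\subset\Rbb^m\times X$. Here either $X=\Rbb$, or $X=\Rbb/2\pi\Zbb$ and $\p F$ has at least four points.

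For $\xi>0$, give $H^1(X)$ the norm $\big(\int|U'|^2+\xi^2|U|^2\big)^{1/2}$. Let $P(\xi)$ be the self-adjoint operator with quadratic form $\int(\frac12-\chi_F)(|U'|^2+\xi^2|U|^2)$. The Fourier transform in $\Rbb^m$ turns $P_E$ into the direct integral of $P(|\zeta|)$, $\zeta\in\Rbb^m$. The norms and forms depend continuously on $\xi$. So if $U$ is an approximate eigenvector of $P(\xi)$ and $g$ is supported close to $\{|\zeta|=\xi\}$, then $g(\zeta)U$ is an approximate eigenvector of $P_E$. Hence $\Gs(P(\xi))\subset\Gs(P_E)$.

The functions vanishing on $\p F$ form an invariant subspace of $P(\xi)$. Its orthogonal complement consists of the solutions of $U''=\xi^2U$ on $X\setminus\p F$, which are parametrized by their values $(c_k)\in\ell^2(\p F)$. On an interval of length $l$ with end values $\alpha,\beta$, the energy $\int|U'|^2+\xi^2|U|^2$ of such a solution is
\beq\label{interval}
\frac\xi2\Big(|\alpha+\beta|^2\tanh\frac{\xi l}2+|\alpha-\beta|^2\coth\frac{\xi l}2\Big).
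\eeq
On a half-line with end value $\alpha$ it is $\xi|\alpha|^2$. Let $e_1$ and $e_2$ be the total energies in $F$ and $X\setminus F$. The supremum $\Gl_+(\xi)$ and the infimum $\Gl_-(\xi)$ of $\frac12(e_2-e_1)/(e_2+e_1)$ belong to $\Gs(P(\xi))$. By \eqref{interval}, replacing $\xi$ by $\xi'>\xi$ multiplies $e_1$ and $e_2$ by factors between $1$ and $(\xi'/\xi)^2$. So $\Gl_\pm$ are continuous.

Each point of $\p F$ is an endpoint of one interval of $F$ and of one interval of $X\setminus F$. Since $\p F$ is uniformly separated, both $e_1$ and $e_2$ equal $(1+o(1))\xi\sum|c_k|^2$ as $\xi\to\infty$, uniformly in $(c_k)$. Thus $\Gl_\pm(\xi)\to0$.

Suppose that $F$ has a component of finite length $l$. Take $c_k=1$ at its endpoints and $c_k=0$ elsewhere. The two adjacent intervals are distinct, so $e_2\ge2\xi$, while $e_1=2\xi\tanh(\xi l/2)$. Hence $\Gl_+(\xi)\to1/2$ as $\xi\to0$. In the same way, $\Gl_-(\xi)\to-1/2$ if $X\setminus F$ has a component of finite length. Both apply unless $\p F$ has exactly two points, and then the values $(1,-1)$ give the missing limit. The intermediate value theorem completes the proof. \qed

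\section{Limits of boundaries with small curvature}\label{sec3}

In this section $\GO_j$ are admissible sets, $\Gk_j=\Gk_{\GG_j}$, and $\mu_j$ is the area measure of $\GG_j$. Balls are open. With $v_m$ the volume of the unit ball of $\Rbb^m$, we put
$$
\theta_j(x,s)=\frac{\mu_j(B(x,s))}{v_ms^m}.
$$
We let $U$ be either $\Rbb^d$ or $\Rbb^d$ minus a point. A {\it sheet} is a connected component of the intersection of $U$ with a hyperplane.

The next lemma is a version of the known fact that varifolds with zero second fundamental form are unions of planes \cite{Hut,Aiex}. We derive it from Hutchinson's compactness theorem \cite[Theorem 3.1]{Hut}: a sequence of oriented integral varifolds whose masses, first variations and boundary masses are locally uniformly bounded has a subsequence converging to an oriented integral varifold.

\begin{lemma}\label{lem:cpt}
Suppose that for each compact $K\subset U$ we have $\Gk_j(K)\to0$, and there is $s_K>0$ such that
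\beq\label{dens}
\limsup_{j\to\infty}\theta_j(x,s)\le3/2\quad\mbox{for }x\in K,\ s\le s_K .
\eeq
Then there is a possibly empty union $\GS$ of disjoint sheets, locally finite in $U$, such that along a subsequence:
\begin{itemize}
\item[\rm(i)] $\mu_j$ converges weakly in $U$ to the area measure $\mu$ of $\GS$;
\item[\rm(ii)] every point of $\GS$ is a limit of points $x_j\in\GG_j$, and every accumulation point in $U$ of points $x_j\in\GG_j$ lies in $\GS$;
\item[\rm(iii)] $\chi_{\GO_j}\to\chi_E$ in $L^1_{\rm loc}(\Rbb^d)$, where $\chi_E$ is locally constant in $U\setminus\GS$ and jumps across each sheet.
\end{itemize}
If $\GG_j'$ is a component of $\GG_j\cap B(0,R_j)$ and $R_j\to\infty$, then {\rm(i)} and {\rm(ii)} also hold for $\GG_j'$, with its own limit $\GS'$.
\end{lemma}

\proof
By \eqref{dens} the $\mu_j$ are locally uniformly bounded. H\"older's inequality then gives $\int_K|A|\,d\mu_j\to0$, where for $d=2$ the integral includes the corners. Define measures $V_j$ on $U\times S^m$ by $V_j(\phi)=\int\phi(x,\nu_x)\,d\mu_j$. By Hutchinson's theorem, a subsequence converges to a measure of the form
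$$
V(\phi)=\int_M\big(k_+(x)\phi(x,n_x)+k_-(x)\phi(x,-n_x)\big)\,dS(x),
$$
where $M$ is rectifiable with unit normal $n_x$, and $k_\pm\ge0$ are integers, not both zero. Let $\mu=\lim\mu_j$. By \eqref{dens},
\beq\label{dens2}
\mu(B(x,s))\le\tfrac32v_ms^m
\eeq
for small $s$, locally uniformly in $x$. Therefore $k_++k_-=1$ almost everywhere.

Let $\phi\in C_c^1(U\times S^m)$. The divergence theorem on $\GG_j$, applied to $\phi(x,\nu_x)$, shows that $\int(I-\nu\otimes\nu)\nabla_x\phi\,d\mu_j$ is bounded by a constant times $\int_K|A|\,d\mu_j$ for some compact $K$. Hence
\beq\label{inv}
\int(I-n\otimes n)\nabla_x\phi(x,n)\,dV(x,n)=0 .
\eeq
So for every $e\in\Rbb^d$ the measure $V$ is invariant under the local flow $(x,n)\mapsto(x+t(e-\la e,n\ra n),n)$. It follows that $\GS:=\supp\mu$ is a union of sheets. Also, \eqref{inv} says that $V$ is stationary, so its density is at least $1$ at every point of $\GS$ \cite[\S17]{Sim1}. Thus $M=\GS$ up to a set of zero area, and $\mu$ is the area measure of $\GS$. By \eqref{dens2}, two distinct sheets cannot both meet $B(x,cs)$, where $c=c(d)>0$. This proves (i).

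The compactness theorem for $BV$ gives $\chi_{\GO_j}\to\chi_E$ along a subsequence. Passing to the limit in $\nabla\chi_{\GO_j}=-\nu\mu_j$, we get $\nabla\chi_E=-(k_+-k_-)n\mu$ in $U$. Since $|k_+-k_-|=1$, (iii) follows.

The first half of (ii) follows from (i). For the second half, let $x_j\in\GG_j$ tend to $x\in U$, and put $v(s)=\mu_j(B(x_j,s))$. It suffices to show that $v(s)\ge cs^m$ for fixed small $s$ and large $j$. If $m=1$, this holds because a closed curve has total curvature at least $2\pi$, so that the curve through $x_j$ leaves the ball. If $m\ge2$, the Michael--Simon inequality \cite{MS} and H\"older's inequality give
$$
v(s)^{1-1/m}\le Cv'(s)+C\Gk_j(B(x_j,s))^{1/m}v(s)^{1-1/m}\quad\mbox{for a.e. }s .
$$
For large $j$ the last term can be absorbed, and so $(v^{1/m})'\ge c$.

The proofs of (i) and (ii) apply unchanged to $\GG_j'$, which has no boundary in a given bounded set once $j$ is large. \qed

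\medskip
We say that $\{\GO_j\}$ {\it has a laminate limit} if, after passing to a subsequence and applying a similarity to each $\GO_j$, the hypotheses and conclusions of Lemma \ref{lem:cpt} hold with $U=\Rbb^d$ and with $E$ a laminate. In that case the spectra fill the interval along the subsequence, by \eqref{PK} and Lemmas \ref{lem:lsc} and \ref{lem:model}. We also note that
\beq\label{lamA}
\mbox{if the $\GG_j$ are connected and $\{\GO_j\}$ has a laminate limit, then }\sup_ja(\GG_j)=\infty .
\eeq
Indeed, take points of $\GG_j$ converging to points of two different sheets. If they could be joined in $\GG_j$ by paths of bounded diameter, then by (ii) a limit of these paths would be a connected subset of $\GS$ meeting both sheets, which is impossible.

The following lemma finds the scale at which collapsing pieces of the boundary separate. It requires no bound on the number of pieces.

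\begin{lemma}\label{lem:pick}
Suppose that $\theta_j(y_j,s_j)\ge3/2$, $R_j/s_j\to\infty$ and $\Gk_j(B(y_j,R_j))\to0$. Then $\{\GO_j\}$ has a laminate limit.
\end{lemma}

\proof
We use the familiar point selection argument. Let $L_j=R_j/(4s_j)$ and start from $(x,s)=(y_j,s_j)$. If there is a pair $(x',s')$ with
$$
|x'-x|\le L_js,\qquad s'\le s/2,\qquad\theta_j(x',s')\ge3/2,
$$
replace $(x,s)$ by it and repeat. The centers stay within distance $R_j/2$ of $y_j$. For large $j$ any corners in $B(y_j,R_j)$ have small turning angles, so $\GG_j$ is there locally a graph with small Lipschitz constant. Thus $\theta_j<3/2$ at all sufficiently small radii, and the process stops at some pair $(x_j,r_j)$.

Rescale $B(x_j,r_j)$ to $B(0,1)$. Then $\Gk_j(B(0,L_j))\to0$, and \eqref{dens} holds with $s_K=1/2$ for every $K$. Lemma \ref{lem:cpt} applies with $U=\Rbb^d$. The sheets are disjoint hyperplanes, hence parallel, and they are uniformly separated because \eqref{dens2} holds for all $x$ with $s=1/2$. There are at least two of them since $\mu(\ol{B(0,1)})\ge\frac32v_m$. \qed

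\begin{prop}\label{prop:alt}
Suppose that $\Gk_j(K)\to0$ for every compact $K\subset U$ and that $\{\GO_j\}$ has no laminate limit. Then the conclusions of Lemma \ref{lem:cpt} hold. If $d\ge3$, then $\GS$ has at most one sheet.
\end{prop}

\proof
If \eqref{dens} failed for some $K$ and every choice of $s_K$, then along a subsequence we would have $\theta_j(y_j,s_j)\ge3/2$ with $y_j\in K$ and $s_j\to0$. Lemma \ref{lem:pick}, with $R_j$ a small constant, would give a laminate limit. So Lemma \ref{lem:cpt} applies.

Let $d\ge3$ and suppose that there are two sheets. Nonparallel hyperplanes meet in more than one point, so the sheets lie in distinct parallel hyperplanes $\Pi$ and $\Pi'$. Choose $s$ so large that for $y\in\Pi$ the area of $(\Pi\cup\Pi')\cap B(y,s)$ exceeds $\frac32v_ms^m$. For large $k$ take $y_k\in\Pi$ with $B(y_k,2k)\subset U$. There are indices $j_k\to\infty$ with $\theta_{j_k}(y_k,s)\ge3/2$ and $\Gk_{j_k}(B(y_k,k))\le1/k$. Lemma \ref{lem:pick} again gives a laminate limit, a contradiction. \qed

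\section{Proof of Theorem \ref{thm:neck}}\label{sec4}

The first assertion of the theorem rests on the following proposition.

\begin{prop}\label{prop:neck}
Suppose that $\Ncal(\GG_j)\to\infty$. If $d\ge3$, then $\{\GO_j\}$ has a laminate limit. If $d=2$, then either it has a laminate limit, or similar copies of a subsequence converge in $L^1_{\rm loc}$ to a set $E$ which coincides with a fan near $0$.
\end{prop}

In the last case the dilations of $E$ converge to a fan, so $\Gs(P_E)=[-1/2,1/2]$ by Lemmas \ref{lem:lsc} and \ref{lem:model}. Thus in all cases the spectra fill the interval along a subsequence. The same reasoning applies to any subsequence of $\{\GO_j\}$, so the spectra of the whole sequence fill the interval.

For the second assertion, let $\GG$ be connected and $a=a(\GG)>4$. Choose $x,y\in\GG$ such that every path joining them in $\GG$ has diameter greater than $ar/2$, where $r=|x-y|$. Put $R=ar/4$. Then $x$ and $y$ lie in different components of $\GG\cap B(x,R)$, and both components reach $\p B(x,R)$ because $\GG$ is connected. Therefore
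\beq\label{Na}
\Ncal(\GG)\ge\frac{\log(a(\GG)/4)}{1+T(\GG)},
\eeq
and Theorem \ref{thm:neck} follows.

\medskip
\noindent{\sl Proof of Proposition \ref{prop:neck}}.
Choose necks $Z_j$, with radii $r_j<R_j$, such that $N_j:=\log(R_j/r_j)/(1+\Gk_j(Z_j))\to\infty$. Cut $Z_j$ into $\lceil N_j^{1/2}(1+\Gk_j(Z_j))\rceil$ concentric annuli of equal logarithmic width. This width is at least $N_j^{1/2}/2$, and one of the annuli has curvature measure at most $N_j^{-1/2}$. After a similarity this annulus is $\{1/t_j<|y|<t_j\}$, where $t_j\to\infty$.

Assume that there is no laminate limit, and apply Proposition \ref{prop:alt} with $U=\Rbb^d\setminus\{0\}$. Let $\GG_j'$ and $\GG_j''$ be two components as in the definition of a neck. Both meet the unit sphere, so their limits $\GS'$ and $\GS''$ are nonempty. The sum of the area measures of $\GS'$ and $\GS''$ is at most $\mu$. Hence $\GS$ has at least two sheets, which is impossible if $d\ge3$.

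If $d=2$, each of $\GG_j'$ and $\GG_j''$ is an arc which has both ends on the outer circle of $Z_j$ and meets the inner disk. Hence $\mu(\{s\le|y|\le2s\})\ge4s$ for all $s>0$. The sheets are rays from $0$ and lines missing $0$, and only finitely many of them meet the unit circle. So near $0$ the set $\GS$ consists of finitely many rays, and there are at least four. Since $\chi_E$ jumps across each ray, $E$ coincides with a fan near $0$. \qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:01} and \ref{thm:8pi}}\label{sec5}

The converse to Theorem \ref{thm:neck} that we need is the following.

\begin{prop}\label{prop:bdd}
Let $\GO$ be admissible, with $\GG$ connected, $T(\GG)\le M$ and $a(\GG)\le M$.
\begin{itemize}
\item[\rm(i)] There is $c=c(M,d)>0$ such that $\rho(\GG)\le1/2-c$.
\item[\rm(ii)] If $d\ge3$ and $\Ge>0$, the number of eigenvalues of $\Kcal_\GG$ outside $[-\Ge,\Ge]$, counted with multiplicity, is bounded in terms of $\Ge$, $M$ and $d$.
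\end{itemize}
\end{prop}

Theorems \ref{thm:main} and \ref{thm:01} follow at once. Along any subsequence with $a(\GG_j)\to\infty$, the spectra fill the interval by Theorem \ref{thm:neck}, and so $\rho(\GG_j)\to1/2$. Along any subsequence with $a(\GG_j)$ bounded, $\rho(\GG_j)$ stays away from $1/2$. If in addition $d\ge3$, a limit of the spectra along such a subsequence has only finitely many points outside each $[-\Ge,\Ge]$.

For $d=2$, Proposition \ref{prop:bdd} is due to Ahlfors \cite{Ahl1,Ahl2}: the curve admits a $K$-quasiconformal reflection with $K=K(M)$, so the two energies in \eqref{Ray} differ by a factor at most $K$. For the rest of this section we assume that $d\ge3$.

\subsection{Flat balls}

Let $0<\Ge\le1/100$. Following Reifenberg, we call a ball $B(p,r)$ with $p\in\GG$ {\it $\Ge$-flat} if, for some unit vector $n$, the two {\it caps}
$$
\{y\in B(p,r):\pm\la y-p,n\ra>\Ge r\}
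$$
lie one in $\GO$ and the other in $\GO^e$. We call $B(p,r)$ and $B(q,t)$ {\it neighbors} if $1/2\le r/t\le2$ and $|p-q|\le r+t$.

\begin{lemma}\label{lem:flat}
Let $\GG$ be as in Proposition \ref{prop:bdd}. There is a family of at most $L=L(\Ge,M,d)$ balls, called exceptional, such that every ball $B(p,r)$ with $p\in\GG$ and $r\le2\diam\GG$ is either $\Ge$-flat or a neighbor of an exceptional ball.
\end{lemma}

\proof
We consider only balls with $p\in\GG$ and $r\le2\diam\GG$. We claim that there is $\eta=\eta(\Ge,M,d)>0$ such that $B(p,r)$ is $\Ge$-flat whenever
\beq\label{quiet}
\Gk_\GG\big(B(p,r/\eta)\setminus B(q,\eta r)\big)\le\eta\quad\mbox{for some }q\in\Rbb^d .
\eeq
If not, there are counterexamples $\GG_j$ with $p=0$, $r=1$, $\eta_j\to0$, and either $q_j\to q$ or $|q_j|\to\infty$. Let $U=\Rbb^d\setminus\{q\}$ or $U=\Rbb^d$ accordingly. By \eqref{lamA} and Proposition \ref{prop:alt}, a subsequence converges in $U$ to a set $\GS$ with at most one sheet.

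Each $\GG_j$ is connected, contains $0$, and has diameter at least $1/2$. So it meets all the spheres $\p B(0,s)$ with $s<1/4$. Hence $\ol\GS$ is a hyperplane through $0$. If $q\notin\ol\GS$, then for large $j$ the connected set $\GG_j$ misses a small sphere about $q$, and therefore also the ball inside it. So for large $j$ the two caps of $B(0,1)$ determined by $\ol\GS$ are disjoint from $\GG_j$. By Lemma \ref{lem:cpt} (iii) they lie on different sides of $\GG_j$. This contradiction proves the claim.

If $B(p,r)$ is not $\Ge$-flat, then the inequality in \eqref{quiet} fails for every $q$. In particular $\Gk_\GG(B(p,r/\eta))>\eta$, and integrating in $q$ over this ball we get
$$
(\Gk_\GG\times\Gk_\GG)\big(\{(x,y):x,y\in B(p,r/\eta),\ |x-y|\ge\eta r\}\big)\ge\eta^2 .
$$
Consider a family of such balls, no two of which are neighbors. A pair $(x,y)$ lies in the set above only if $\eta|x-y|/2\le r\le|x-y|/\eta$ and $|p-x|\le r/\eta$. Balls of the family with radii in the same dyadic interval are disjoint, so this happens for at most $C(\eta,d)$ of them. Hence the family has at most $C(\eta,d)M^2/\eta^2$ members. A maximal family has the required property. \qed

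\subsection{An approximate reflection}

The next lemma is a substitute for the quasiconformal reflection. As in Jones's extension theorem \cite{Jones}, we reflect the pieces of a Whitney decomposition. Flatness and harmonicity bring the leading constant close to $1$. In this subsection $C$ and the constants implicit in $\sim$ depend only on $d$.

\begin{lemma}\label{lem:refl}
Let $\GG$ be as in Proposition \ref{prop:bdd}, let $\{G,G'\}=\{\GO,\GO^e\}$, and let $\Ge\le\Ge_0(d)$. There is a family $\Dcal$ of at most $CL$ balls $D\subset G'$, with overlap at most $C$ and with radii $r_D\sim\dist(D,\GG)$, $r_D\le\diam\GG$, such that
\beq\label{refl}
\Ecal_G(u)^{1/2}\le(1+C\Ge)\Ecal_{G'}(u)^{1/2}+C\Big(\sum_{D\in\Dcal}r_D^{-2}\int_D|u-b|^2\Big)^{1/2}
\eeq
for all $u\in\Hcal_\GG$ and all constants $b$.
\end{lemma}

\proof
Let $\Gd(x)=\dist(x,\GG)$. Take a Whitney partition of unity $\{\phi_i\}$ of $G$. Thus $\phi_i\ge0$ is supported in $B_i=B(x_i,\Gd_i/10)$, where $\Gd_i=\Gd(x_i)$, we have $|\nabla\phi_i|\le C/\Gd_i$, and the balls $B(x_i,\Gd_i/C)$ are disjoint. Let $p_i$ be a point of $\GG$ nearest to $x_i$. Call $i$ {\it good} if $B(p_i,10\Gd_i)$ is $\Ge$-flat, and {\it bad} otherwise.

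For good $i$, let $h_i$ be the signed distance to the corresponding hyperplane through $p_i$, positive on the cap in $G$. Let $\tau_i(y)=y-2h_i(y)\nabla h_i$ be the reflection in that hyperplane. Since $\GG$ misses the caps and meets every segment joining them, the signed distance to $\GG$ differs from $h_i$ by at most $C\Ge\Gd_i$ on $B(p_i,4\Gd_i)$. It follows that $\tau_i(3B_i)\subset G'$ and that $\Gd\sim\Gd_i$ on this ball. Hence the balls $\tau_i(3B_i)$ have overlap at most $C$.

Let $i$ and $k$ be good, and let $y$ lie in $B_i\cap B_k$ or in $\tau_i(B_i)\cap\tau_k(B_k)$. On $B(y,\Gd(y))$ both affine functions $h_i$ and $h_k$ are within $C\Ge\Gd(y)$ of the signed distance to $\GG$. Therefore
\beq\label{close}
|\tau_i(y)-\tau_k(y)|\le C\Ge\Gd(y).
\eeq

By approximation we may assume that $u$ is the potential of a continuous density, so that $u$ is continuous. Put $w=u-b$ and
$$
v=\sum_{i\ {\rm good}}\phi_i\,(w\circ\tau_i)\quad\mbox{in }G .
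$$
Since $\GG$ is $C^2$, all indices with sufficiently small $\Gd_i$ are good. So $v$ extends continuously to $\GG$, where it equals $w$. A flat ball has a cap in $\GO$, so its radius is at most $\diam\GG$. Thus $v$ has bounded support, and by \eqref{Dir} it suffices to estimate
$$
\nabla v=\sum_{i\ {\rm good}}\phi_i\nabla(w\circ\tau_i)+\sum_{i\ {\rm good}}(w\circ\tau_i)\nabla\phi_i=:I+II .
$$

Each $\tau_i$ is an isometric involution, so Jensen's inequality gives
$$
\int_G|I|^2\le\int_{G'}|\nabla u(y)|^2\sum_{i\ {\rm good}}\phi_i(\tau_i(y))\,dy .
$$
At a given $y$ the last sum has at most $C$ nonzero terms. If $k$ is the index of one of them, then by \eqref{close} the sum is at most $\sum_i\phi_i(\tau_k(y))+C\Ge=1+C\Ge$. Hence $\int_G|I|^2\le(1+C\Ge)\Ecal_{G'}(u)$.

The term $II$ vanishes outside the good balls. On a good ball $B_k$ we use $\sum_i\nabla\phi_i=0$ to write
$$
II=\sum_{i\ {\rm good}}(w\circ\tau_i-w\circ\tau_k)\nabla\phi_i-(w\circ\tau_k)\sum_{i\ {\rm bad}}\nabla\phi_i .
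$$
By \eqref{close}, the first sum is bounded by $C\Ge\sup_{\tau_k(2B_k)}|\nabla u|$. Since $u$ is harmonic, the integral of its square over $B_k$ is at most $C\Ge^2\Ecal_{\tau_k(3B_k)}(u)$. These bounds add up to at most $C\Ge^2\Ecal_{G'}(u)$.

The second term vanishes unless $B_k$ meets a bad ball $B_i$. In that case the integral of its square is at most $C\Gd_k^{-2}\int_{\tau_k(B_k)}|w|^2$. Let $\Dcal$ consist of the balls $\tau_k(B_k)$ for these $k$. Then \eqref{refl} holds. For such $i$ and $k$ we have $10\Gd_i\le20\Gd_k\le2\diam\GG$, so $B(p_i,10\Gd_i)$ is a neighbor of an exceptional ball. Each exceptional ball accounts for at most $C$ indices $i$, and each $i$ for at most $C$ indices $k$. Thus $\#\Dcal\le CL$. \qed

\subsection{Proof of Proposition \ref{prop:bdd}}

We begin with (ii). There is $n=n(\Ge,d)$ such that $r_D^{-2}\int_D|u|^2\le\Ge^2\Ecal_D(u)$ whenever $u$ is orthogonal in $L^2(D)$ to the first $n$ Neumann eigenfunctions of a ball $D$. Impose these conditions for all $D\in\Dcal$ and for both choices of $G$, and use \eqref{refl} with $b=0$. On the resulting subspace of $\Hcal_\GG$, whose codimension is at most $CLn$, the quotient \eqref{Ray} has modulus at most $C\Ge$. Since $\Ge$ is arbitrary, the min-max principle gives (ii).

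Suppose that (i) is false. Then there are boundaries $\GG_j$ satisfying the hypotheses, with sides $G_j$ and $G_j'$, and functions $u_j\in\Hcal_{\GG_j}$ such that
\beq\label{contra}
\Ecal_{G_j}(u_j)=1,\qquad\Ecal_{G_j'}(u_j)\to0 .
\eeq
We normalize so that $0\in\GG_j$ and $\diam\GG_j=1$, and fix $\Ge=\min(\Ge_0,1/100)$. We pass to subsequences freely.

\medskip
\noindent{\sl Step 1: rescaled limits.}
Let $z_j\in\GG_j$ and $0<t_j\le1$. Rescale the sets by $x\mapsto(x-z_j)/t_j$, and replace $u_j$ by $t_j^{(d-2)/2}u_j(z_j+t_jx)$. This preserves \eqref{contra}. The signed distance functions of the rescaled boundaries converge locally uniformly. The zero set $\GG_\infty$ of the limit is the local Hausdorff limit of the boundaries, and the sign of the limit defines open sets $G_\infty$ and $G_\infty'$. The rescaled functions converge weakly in $\Hcal$ and strongly in $L^2_{\rm loc}$ to some $u\in L^{2d/(d-2)}(\Rbb^d)$. By \eqref{contra}, $u$ is locally constant in $G_\infty'$.

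We may assume that the rescaled radii of the exceptional balls, of which there are at most $L$, converge in $[0,\infty]$. Let $r_0\in(0,1]$ be less than a quarter of each nonzero limit. For fixed $r\le r_0$ and large $j$, no ball of radius $r$ is a neighbor of an exceptional ball. Passing to the limit, we find that every $B(p,r)$ with $p\in\GG_\infty$ and $r\le r_0$ is $\Ge$-flat with respect to $G_\infty$ and $G_\infty'$.

\medskip
\noindent{\sl Step 2: components of $G_\infty'$.}
Let $p\in\GG_\infty$ and $r\le r_0$. A ball of radius $r/16$ contained in $B(p,r)\cap G_\infty'$ does not fit between the two caps of $B(p,r)$, so it meets the cap lying in $G_\infty'$. If $p'\in\GG_\infty$, $|p'-p|\le r/10$ and $r/4\le r'\le r/2$, then the cap of $B(p',r')$ in $G_\infty'$ contains such a ball. Consequently the component $Y(p)$ of $G_\infty'$ containing the cap of $B(p,r)$ depends neither on $r$ nor on the choice of $n$, and it is locally constant in $p\in\GG_\infty$.

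Every component of $G_\infty'$ has this form. Indeed, let $x\in G_\infty'$ and let $p\in\GG_\infty$ be nearest to $x$. For small $r$, the set $B(x,|x-p|)\cap B(p,r)$ contains a ball of radius $r/2$, and so $x\in Y(p)$.

Suppose that $z_j=0$ and $t_j=1$. Then $\GG_\infty$ is compact and connected, so $G_\infty'$ is connected. Hence $u$ equals a single constant $b$ on $G_\infty'$.

Suppose instead that $t_j\to0$. The rescaled boundaries are connected and their diameters tend to $\infty$, so every component of $\GG_\infty$ is unbounded. Each $Y(p)$ therefore contains caps of radius $r_0$ along an unbounded set, and has infinite volume. Since $u\in L^{2d/(d-2)}$, we conclude that $u=0$ on $G_\infty'$.

\medskip
\noindent{\sl Step 3: conclusion.}
Return to the normalization $\diam\GG_j=1$, and apply \eqref{refl} to $u_j$ with the constant $b$ of Step 2. The number of balls is bounded. So, to contradict \eqref{contra}, it suffices to show that for any choice of balls $D_j$ from these families, with radii $t_j$, we have
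\beq\label{goal}
t_j^{-2}\int_{D_j}|u_j-b|^2\to0
\eeq
along a subsequence. If $t_j$ stays away from $0$, then $D_j$ converges to a ball on which $\lim u_j=b$, and \eqref{goal} holds. If $t_j\to0$, rescale about a point $z_j\in\GG_j$ nearest to $D_j$. The rescaled balls converge to a unit ball in $G_\infty'$, where $u=0$. This means that $t_j^{-2}\int_{D_j}|u_j|^2\to0$. Also $t_j^{-2}|D_j|\,|b|^2\to0$ because $d\ge3$. Thus \eqref{goal} holds in this case too. \qed

\subsection{Proof of Theorem \ref{thm:8pi}}

The infimum of $W$ over closed orientable surfaces of genus $g$ tends to $8\pi$ as $g\to\infty$ \cite{KLS}. So the bound $W\le8\pi-\Gd$ controls the genus, and hence the total curvature, since $T=4W+8\pi(g-1)$ by the Gauss--Bonnet theorem. By Proposition \ref{prop:bdd} it remains to bound $a(\GG)$.

Suppose that $W(\GG_j)\le8\pi-\Gd$ and $a(\GG_j)\to\infty$. By \eqref{Na} and Proposition \ref{prop:neck} there is a laminate limit, and we rescale accordingly. As in Simon's monotonicity formula \cite{Sim2}, insert $X=x/\max(|x|,s)^2$ into $\int{\rm div}_{\GG_j}X\,dS=2\int H\la X,\nu\ra\,dS$. With $t=\la x,\nu\ra/|x|^2$, we obtain for almost every $s$
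$$
\frac{\mu_j(B(0,s))}{s^2}=\frac1{s^2}\int_{|x|<s}H\la x,\nu\ra\,d\mu_j+\int_{|x|>s}(Ht-t^2)\,d\mu_j\le\frac1s\int_{|x|<s}|H|\,d\mu_j+\frac{W(\GG_j)}4 .
$$
The last integral tends to $0$ as $j\to\infty$. Thus $\mu(B(0,s))\le(2\pi-\Gd/4)s^2$. For large $s$ this is impossible, because $\GS$ contains two planes.

For the second assertion, Schygulla \cite{Sch} constructed smoothly embedded spheres with $W<8\pi$ for which $|\GO|/|\GG|^{3/2}$ is arbitrarily small. Take such a sequence with ratio tending to $0$. Its total curvatures are bounded. Suppose that $a(\GG_j)$ is bounded along a subsequence. By Lemma \ref{lem:flat}, only boundedly many of the radii $2^{-k}\diam\GG_j$, $k\ge0$, occur among balls that are not $\frac1{100}$-flat. Hence $|\GO_j|\ge c(\diam\GG_j)^3$ with $c>0$ independent of $j$. On the other hand, the identity $|\GG_j|=\int H\la x,\nu\ra\,dS$, with the origin on $\GG_j$, gives $|\GG_j|\le8\pi(\diam\GG_j)^2$. So the ratio is bounded below, a contradiction. Therefore $a(\GG_j)\to\infty$, and Theorem \ref{thm:main} applies. \qed

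\section{Proof of Theorem \ref{thm:sharp}}\label{sec6}

\subsection{The case $d=2$}

We open a spectral gap for corrugated stripes on a long torus, by the usual Bragg mechanism, and then fold the torus onto the sphere. For small $\Ge>0$ put
$$
E_\Ge=\{z=t+is:\ \dist(s,\pi\Zbb)>\pi/4+\Ge\cos2t\}.
$$
For an integer $N\ge1$, consider the operator \eqref{PE} for $E_\Ge$ on the torus $(\Rbb/4\pi N\Zbb)\times(\Rbb/2\pi\Zbb)$, acting on $H^1$ modulo constants. Let
$$
\Lambda(\xi)=\frac1{2\cosh(\pi\xi/2)},\qquad\Gl_0=\Lambda(1).
$$
In this subsection, $c$ and the constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ are independent of $N$ and $\Ge$.

\begin{lemma}\label{lem:gap}
If $\Ge$ is small, this operator has no spectrum in $(\Gl_0-c\Ge,\Gl_0+c\Ge)$.
\end{lemma}

\proof
Let $g=\cos2t\sin2s$. The diffeomorphism $(t,s)\mapsto(t,s+\Ge g)$ carries $E_0$ onto $E_\Ge$. Pull back the form $\int(\frac12-\Gl_0-\chi_{E_\Ge})\nabla u\cdot\nabla\bar v$ by it. The resulting form is represented by an operator $Q_\Ge=Q_0+\Ge Q_1+O(\Ge^2)$, where $Q_0=P_{E_0}-\Gl_0$ and, with $\gamma=\frac12-\Gl_0-\chi_{E_0}$,
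\beq\label{Q1}
\la Q_1u,v\ra=\int\gamma\big[g_s(u_t\bar v_t-u_s\bar v_s)-g_t(u_t\bar v_s+u_s\bar v_t)\big]\,dt\,ds .
\eeq
It suffices to prove that $\|Q_\Ge^{-1}\|\lesssim1/\Ge$.

The operator $P_{E_0}$ preserves each frequency $\xi\in(2N)^{-1}\Zbb$ in $t$. Functions vanishing on the four interfaces give the eigenvalues $\pm1/2$. On their orthogonal complement, the symmetries $s\mapsto-s$ and $s\mapsto\pi-s$ show that the eigenfunctions have the values $(1,1,1,1)$, $(1,-1,1,-1)$, $(1,1,-1,-1)$ and $(1,-1,-1,1)$ at $s=\frac\pi4,\frac{3\pi}4,\frac{5\pi}4,\frac{7\pi}4$. By \eqref{interval}, the eigenvalues are $0$, $0$, $\Lambda(\xi)$ and $-\Lambda(\xi)$, the first being absent if $\xi=0$. For $\xi\ne0$ the eigenvalue $\Lambda(\xi)$ has the eigenfunction $e^{i\xi t}U_\xi(s)$, where $U_\xi(s+\pi)=-U_\xi(s)$ and
$$
U_\xi(s)=\frac{\sinh\xi s}{\sinh(\pi\xi/4)}\ \ \mbox{if }|s|\le\frac\pi4,\qquad
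U_\xi(s)=\frac{\cosh\xi(s-\pi/2)}{\cosh(\pi\xi/4)}\ \ \mbox{if }\Big|s-\frac\pi2\Big|\le\frac\pi4 .
$$
Let $e_\xi$ be this eigenfunction divided by its norm.

The operator $Q_1$ shifts frequencies by $\pm2$. The number $\beta(\xi)=\la Q_1e_\xi,e_{\xi-2}\ra$ does not depend on $N$ and is continuous near $\xi=1$. To compute $\beta(1)$, put $U=U_1$, $u=e^{it}U$ and $v=e^{-it}U$ in \eqref{Q1}. Since $U''=U$ off the interfaces, the mean value in $t$ of the bracket is
$$
-(U^2+U'^2)\cos2s-2UU'\sin2s=-\tfrac12\big[(U^2+U'^2)\sin2s\big]'.
$$
Its integral over $|s|<\pi/4$, where $\gamma>0$, is negative. Its integral over $|s-\pi/2|<\pi/4$, where $\gamma<0$, is positive. Hence $\beta(1)<0$.

Let $V$ be the span of all $e_\xi$ and $e_{\xi-2}$ with $|\xi-1|\le\Ge^{1/2}$. It is invariant under $Q_0$, and on $V^\perp$ we have $\|Q_0^{-1}\|\lesssim\Ge^{-1/2}$. So the compression of $Q_\Ge$ to $V^\perp$ has an inverse of norm $O(\Ge^{-1/2})$, and the off-diagonal blocks of $Q_\Ge$ are $O(\Ge)$. Up to $O(\Ge^{3/2})$, the Schur complement on $V$ is therefore the direct sum of the matrices
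$$
\begin{pmatrix}\Lambda(\xi)-\Lambda(1)&\Ge\ol{\beta(\xi)}\\ \Ge\beta(\xi)&\Lambda(2-\xi)-\Lambda(1)\end{pmatrix},\qquad|\xi-1|\le\Ge^{1/2}.
$$
The diagonal entries have opposite signs and moduli $\sim|\xi-1|$. So the determinant has modulus $\gtrsim|\xi-1|^2+\Ge^2$, while the norm is $\lesssim|\xi-1|+\Ge$. The inverse of each matrix thus has norm $\lesssim1/\Ge$. For small $\Ge$ the same bound follows for the Schur complement, and then for $Q_\Ge$. \qed

\medskip
Let $\omega=2\pi N+i\pi$ and $\mathbb L=2\pi i\Zbb+\omega\Zbb$. This lattice contains $4\pi N$, and $E_\Ge$ is invariant under the maps $z\mapsto\pm z+l$, $l\in\mathbb L$. The function
$$
F(z)=\sum_{n\in\Zbb}\frac1{4\sinh^2((z+n\omega)/2)}
$$
differs by a constant from the Weierstrass function of $\mathbb L$. So $F(z)=F(z')$ if and only if $z'\in\pm z+\mathbb L$. Its poles lie outside $\ol{E_\Ge}$, and its branch points, which have $s\in\frac\pi2\Zbb$, do not lie on $\p E_\Ge$.

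Every component of $\p E_\Ge$ is equivalent under the maps above to the curve $z(t)=t+i(\pi/4+\Ge\cos2t)$. Two points $z(t)$ and $z(t')$ are equivalent exactly when $t-t'\in4\pi N\Zbb$. Hence $\GO_N=F(E_\Ge)$ is the interior of an analytic Jordan curve $\GG_N$, parametrized by $F(z(t))$.

The operator $\Kcal_{\GG_N}$ is compact. An eigenfunction $u\in\Hcal_{\GG_N}$ of $P_{\GO_N}$ is harmonic at $\infty$, and the transmission conditions are conformally invariant. So $u\circ F$ is an eigenfunction on the torus with the same eigenvalue. By Lemma \ref{lem:gap},
$$
\Gs(\Kcal_{\GG_N})\cap(\Gl_0-c\Ge,\Gl_0+c\Ge)=\emptyset\quad\mbox{for all }N .
$$

It remains to estimate $a$ and $T$ for large $N$. The series gives $|F(z(\pm\pi N))|\lesssim e^{-\pi N}$, while $|F|\ge1/5$ at $z(0)$ and at $z(2\pi N)$. Each of the two arcs of $\GG_N$ between the points $F(z(\pm\pi N))$ contains one of $F(z(0))$ and $F(z(2\pi N))$. Thus
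\beq\label{aN}
a(\GG_N)\gtrsim e^{\pi N}.
\eeq

The curve $\GG_N$ is the image of the four arcs of $\p E_\Ge$ with $0\le t\le\pi N$ and $0<s<2\pi$. For $-1\le t\le\pi N+1$, the terms $n=0$ and $n=-1$ of the series give
$$
J(z):=-e^zF'(z)=\frac{1+e^{-z}}{(1-e^{-z})^3}+e^{2(t-\pi N)}e^{2is}+O(e^{-\pi N}),
$$
with a holomorphic error. On the four arcs, $|\sin s|\ge1/2$ and $|\sin2s|\ge1/2$. We use the inequality $|1+re^{i\vartheta}|\ge|\sin\vartheta|$, valid for real $r$. If $t\le\pi N/2$, the first term of $J$ has modulus $\sim1$ and the others are small. If $t\ge\pi N/2$, the first term is $1+o(1)$, and so $|J|\ge|\sin2s|-o(1)$. Hence, on these arcs,
$$
|J|\gtrsim1,\qquad|J'|\lesssim e^{-t}+e^{2(t-\pi N)}+e^{-\pi N}.
$$
It follows that the variation of $\arg J$ along them is $O(1)$. Up to a constant, the tangent angle of $\GG_N$ is $\arg J-s+\arg(dz/dt)$. Therefore $T(\GG_N)\lesssim1+\Ge N$. By \eqref{aN}, we have $T(\GG_N)\le\eta\log a(\GG_N)$ if $\Ge$ is fixed small enough and $N$ is large. \qed

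\subsection{The case $d\ge3$}

Write $x=(x',x_d)$ and fix a small $\alpha>0$. Let $\GO_0$ be a bounded open set which coincides in $B(0,2)$ with the double cone $\{|x_d|>\alpha|x'|\}$ and for which $\p\GO_0\setminus\{0\}$ is smooth and connected. Such a set is obtained by truncating the two halves, joining them by a tube outside $B(0,2)$, and rounding the edges.

Let $f>0$ be smooth on $\Rbb^m$ with $f(x')=|x'|$ for $|x'|\ge1$, and put $f_h(x')=hf(x'/h)$. For small $h$, let $\GO_h$ be obtained from $\GO_0$ by replacing the cone with $\{|x_d|>\alpha f_h(x')\}$. Its boundary $\GG_h$ is smooth and connected. The two tips are at distance $O(h)$, and on the cone $|A|\le C(d)\alpha/|x'|$. Hence
$$
a(\GG_h)\gtrsim1/h,\qquad T(\GG_h)\le C(d)\alpha^m\log(1/h)+O(1),
$$
where from now on implicit constants are independent of $h$. So $T(\GG_h)\le\eta\log a(\GG_h)$ if $\alpha$, and then $h$, is small.

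We show that $\Ecal_{\GO_h}(u)\lesssim\Ecal_{\GO_h^e}(u)$ for $u\in\Hcal_{\GG_h}$. By \eqref{Ray}, the spectra then avoid a neighborhood of $-1/2$. In view of \eqref{Dir}, it is enough to extend $u$ from $\GO_h^e$ to $\GO_h$ with energy $\lesssim\Ecal_{\GO_h^e}(u)$.

The set $\GO_h^e\setminus\ol{B(0,1/4)}$ is a Lipschitz domain independent of $h$, and it is connected because $d\ge3$. Since $u$ vanishes at infinity, the Sobolev inequality bounds the $L^2$ norm of $u$ on bounded parts of this domain by a multiple of $\Ecal_{\GO_h^e}(u)^{1/2}$. Let $\psi\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,1/2)$. Then $(1-\psi)u$ has an extension as required, across the fixed smooth part of the boundary. Moreover, $w=\psi u$ satisfies $\Ecal_{\GO_h^e}(w)\lesssim\Ecal_{\GO_h^e}(u)$.

To extend $w$, use the coordinates $(x',\tau)$ with $x_d=\tau f_h(x')$. For $|\tau|\le2\alpha$ the energy is comparable to $\iint(f_h|\nabla_{x'}w|^2+f_h^{-1}|\p_\tau w|^2)\,dx'd\tau$. Reflect $w$ evenly across $\tau=\pm\alpha$, and multiply by a cut-off function of $\tau$ which is $1$ for $|\tau|\le\alpha$ and $0$ for $|\tau|\ge2\alpha$. The only new term in the energy is $\iint f_h^{-1}|w|^2$, and it is controlled by the Hardy inequality
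$$
\int_{\Rbb^m}f_h^{-1}|w|^2\,dx'\lesssim\int_{\Rbb^m}f_h|\nabla_{x'}w|^2\,dx' .
$$
To prove this inequality, note that $f_h\sim k:=(h^2+|x'|^2)^{1/2}$ and ${\rm div}(x'/k)\ge(m-1)/k$. Multiply by $|w|^2$, integrate by parts, and use the Cauchy--Schwarz inequality together with $m\ge2$. \qed

\section*{Discussions}

In three dimensions the hypothesis of Theorems \ref{thm:main} and \ref{thm:01} can itself be read from the spectrum. By Miyanishi's Weyl law \cite{Miy}, the eigenvalues of a $C^{2,\alpha}$ surface, ordered by modulus, satisfy
$$
\lim_{n\to\infty}n\Gl_n^2=\frac{3W(\GG)-2\pi\chi(\GG)}{128\pi},
$$
where $\chi(\GG)$ is the Euler characteristic. In terms of the principal curvatures the numerator is $\frac14\int(3k_1^2+2k_1k_2+3k_2^2)\,dS$, which lies between $T(\GG)/2$ and $T(\GG)$. So the zero--one law holds for every sequence of such connected surfaces with bounded Weyl coefficients. It also follows from Theorem \ref{thm:main} that an isospectral family of them has bounded Ahlfors constants.

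Some curvature hypothesis is needed in both theorems. Long prolate spheroids have bounded Ahlfors constants and unbounded total curvature, and the closure of the union of their spectra is $[0,1/2]$ \cite{AKLM}. For unbounded total curvature, Theorem \ref{thm:neck} gives a sufficient condition, optimal in the sense of Theorem \ref{thm:sharp}, but we do not have a necessary and sufficient one. Finally, our arguments use compactness and give no rates. It would be useful to know how fast the spectra fill the interval in terms of $\Ncal$, and how the gap in Theorem \ref{thm:8pi} depends on $\Gd$.

\begin{thebibliography}{99}

\bibitem{Ahl1} L.V. Ahlfors, Remarks on the Neumann--Poincar\'e integral equation, Pacific J. Math. 2 (1952), 271--280.

\bibitem{Ahl2} L.V. Ahlfors, Quasiconformal reflections, Acta Math. 109 (1963), 291--301.

\bibitem{Aiex} N.S. Aiex, A corrected proof of the graphical representation of a class of curvature varifolds by $C^{1,\alpha}$ multiple valued functions, arXiv:2409.11861.

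\bibitem{AKLM} K. Ando, H. Kang, S. Lee and Y. Miyanishi, Spectral structure of the Neumann--Poincar\'e operator on thin ellipsoids and flat domains, arXiv:2110.04716.

\bibitem{AKM} K. Ando, H. Kang and Y. Miyanishi, Spectral structure of the Neumann--Poincar\'e operator on thin domains in two dimensions, arXiv:2006.14377.

\bibitem{BDT} E. Bonnetier, C. Dapogny and F. Triki, Homogenization of the eigenvalues of the Neumann--Poincar\'e operator, arXiv:1702.01798.

\bibitem{BDTZ} E. Bonnetier, C. Dapogny, F. Triki and H. Zhang, The plasmonic resonances of a bowtie antenna, arXiv:1803.02614.

\bibitem{BT} E. Bonnetier and F. Triki, On the spectrum of the Poincar\'e variational problem for two close-to-touching inclusions in 2D, Arch. Ration. Mech. Anal. 209 (2013), 541--567.

\bibitem{Choi} D. Choi, Spectral limits of the Neumann--Poincar\'e operator on degenerating tori, arXiv:2410.20033.

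\bibitem{CLS} D. Choi, M. Lim and S.P. Shipman, Spectral analysis of the Neumann--Poincar\'e operator for thin doubly connected domains, arXiv:2309.02892.

\bibitem{Hut} J.E. Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, Indiana Univ. Math. J. 35 (1986), 45--71.

\bibitem{Jones} P.W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

\bibitem{Jung} Y. Jung, Local spectral transfer for the Neumann--Poincar\'e operator, arXiv:2612.50615.

\bibitem{KPS} D. Khavinson, M. Putinar and H.S. Shapiro, Poincar\'e's variational problem in potential theory, Arch. Ration. Mech. Anal. 185 (2007), 143--184.

\bibitem{KLS} E. Kuwert, Y. Li and R. Sch\"atzle, The large genus limit of the infimum of the Willmore energy, Amer. J. Math. 132 (2010), 37--51.

\bibitem{LY} P. Li and S.-T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982), 269--291.

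\bibitem{MS} J.H. Michael and L.M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\Rbb^n$, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem{Miy} Y. Miyanishi, Weyl's law for the eigenvalues of the Neumann--Poincar\'e operators in three dimensions: Willmore energy and surface geometry, arXiv:1806.03657.

\bibitem{PP1} K.-M. Perfekt and M. Putinar, Spectral bounds for the Neumann--Poincar\'e operator on planar domains with corners, J. Anal. Math. 124 (2014), 39--57.

\bibitem{PP2} K.-M. Perfekt and M. Putinar, The essential spectrum of the Neumann--Poincar\'e operator on a domain with corners, Arch. Ration. Mech. Anal. 223 (2017), 1019--1033.

\bibitem{Sch} J. Schygulla, Willmore minimizers with prescribed isoperimetric ratio, Arch. Ration. Mech. Anal. 203 (2012), 901--941.

\bibitem{Sim1} L. Simon, {\sl Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. 3, Australian National University, Canberra, 1983.

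\bibitem{Sim2} L. Simon, Existence of surfaces minimizing the Willmore functional, Comm. Anal. Geom. 1 (1993), 281--326.

\end{thebibliography}
\end{document}
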